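\documentclass[12pt,a4paper]{amsart}
\usepackage{amsfonts,amsthm,amsmath}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Th]{Definition}

\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\la}{\lambda}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}

\begin{document}

\title{Triangulants without division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We write each higher order triangulant of two matrices as a single determinant. This leads to a short proof, by linear algebra and in every characteristic, of the theorem of Bencze and Frenkel that triangulants detect nontrivially intersecting invariant subspaces of complementary dimensions.
\end{abstract}

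\maketitle

\section{Introduction}

When does a $k$-dimensional invariant subspace of a matrix $B$ meet a $k$-codimensional invariant subspace of a matrix $A$ nontrivially? Bencze and Frenkel \cite[Theorem 3.11]{BF} showed that, over an algebraically closed field, this happens exactly when a polynomial $T_k(A,B)$, the $k$-th triangulant, vanishes. They obtain $T_k$ from a determinant by dividing out powers of certain discriminants. Their proof shows that these discriminants are irreducible, finds their exact multiplicities in the determinant, and reduces the theorem to generic cases by means of an irreducible incidence variety built from Grassmannians. Bencze \cite{B} has extended the result to tuples of matrices over $\C$, using the theorem for pairs as an ingredient.

Our aim is a proof that needs none of these steps. The determinant of \cite{BF} is made from the powers of $x_1+\dots+x_k$, acting on a $k$-th exterior power. If Schur polynomials are used instead of these powers, the discriminants disappear and the determinant is $T_k$ itself (Proposition~\ref{det}). The invariant subspaces can then be read off from the kernel of the matrix, with no genericity assumption (Theorem~\ref{main}). The tools are the Vandermonde and Cauchy--Binet formulas and the existence of common eigenvectors for commuting matrices. No result of \cite{BF} is assumed, not even the case $k=1$ or the polynomiality of $T_k$. The irreducibility of $T_k$ is a separate theorem of \cite{BF}, which we neither use nor reprove.

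Several ideas are borrowed. The action of symmetric polynomials on exterior powers is familiar from Schubert calculus \cite{GSa, LT}, and Lemma~\ref{span} is a Cayley--Hamilton theorem of the kind found in \cite{GSch}. The action of the elementary symmetric polynomials also occurs in \cite{BF}, where it provides equations for the incidence variety. Our kernel argument follows the one given for $k=1$ in \cite[Theorem 2.2]{BF}, a relative of the eigenvector test of control theory \cite{H}. What we add is the determinantal formula, together with Lemma~\ref{eigen}; these make that argument work for every $k$.

\subsection*{Notations and terminology}

Throughout, $K$ is an algebraically closed field. Vectors are columns and covectors are rows. An \emph{invariant cosubspace} of $A\in M_n(K)$ is a space $U$ of covectors with $UA\subseteq U$. The smallest $A$-invariant subspace containing $v$ is $K[A]v$.

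A matrix is \emph{generic} if its entries are independent indeterminates over $\Z$. Its eigenvalues, taken in an extension field, are distinct. We use generic matrices only to obtain polynomial identities over $\Z$.

We fix $0\le k\le n$ and put $N=\binom nk$. The letters $J$, $L$, $S$ run over the $k$-element subsets of $[n]=\{1,\dots,n\}$, in lexicographic order. For a sequence $\la=(\la_1,\dots,\la_n)$, let $\la|_S$ be the subsequence indexed by $S$, and let $\la_P=\sum_{s\in P}\la_s$ for any $P\subseteq[n]$. The Vandermonde determinant of a sequence $x$ of any length is $\delta(x)=\prod_{s<t}(x_t-x_s)$. We set $\binom mj=0$ unless $0\le j\le m$.

\section{The triangulant as a determinant}

\subsection*{The definition of Bencze and Frenkel}

For an $n$-square matrix $A$, let $A_k$ be the $N$-square matrix of the map
$$v_1\wedge\dots\wedge v_k\mapsto\sum_{i=1}^k v_1\wedge\dots\wedge Av_i\wedge\dots\wedge v_k.$$
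Let $M(A_k,B_k)$ be the block matrix with $A_k^{j-1}B_k^{i-1}$ in position $(i,j)$, for $i,j=1,\dots,N$. If $\la$ is the sequence of eigenvalues of $A$, put
$$G_k(A)=\prod_{r=2}^k\delta_r(\la)^{N\binom{n-2r}{k-r}},\qquad\text{where}\quad \delta_r(\la)=\prod_{(P,Q)}(\la_Q-\la_P)$$
and $(P,Q)$ runs over the pairs of disjoint $r$-element subsets of $[n]$ with $\min P<\min Q$. Note that $\delta_1=\delta$.

\begin{Def}[\cite{BF}]
For independent generic matrices $A$ and $B$, the \emph{$k$-th triangulant} is the quotient
$$T_k(A,B)=\frac{\det M(A_k,B_k)}{G_k(A)G_k(B)}.$$
\end{Def}

We shall see that it is a polynomial with integer coefficients in the entries of $A$ and $B$, so it can be evaluated over any field. Clearly $T_0=T_n=1$. For the rest of this section, let $0<k<n$.

\subsection*{Symmetric polynomials of a matrix}

Let $R$ be a commutative ring. Permutations of the tensor factors act on $(R^n)^{\otimes k}$; put $\Alt=\sum_\pi\sgn(\pi)\pi$. We identify $\bigwedge^kR^n$ with the image of $\Alt$, via
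$$v_1\wedge\dots\wedge v_k=\Alt(v_1\otimes\dots\otimes v_k).$$
This is legitimate in every characteristic, because the $N$ wedge products formed from a basis of $R^n$ are signed sums of disjoint sets of basis tensors. The standard basis gives $\bigwedge^kR^n=R^N$.

For $A\in M_n(R)$, let $A_{(i)}$ act as $A$ on the $i$-th tensor factor and as the identity on the others. These $k$ operators commute. If $f\in R[x_1,\dots,x_k]$ is symmetric, then $F=f(A_{(1)},\dots,A_{(k)})$ commutes with $\Alt$. It therefore restricts to $\bigwedge^kR^n$, and we denote the restriction by $f[A]\in M_N(R)$. The map $f\mapsto f[A]$ is an algebra homomorphism, and $(x_1+\dots+x_k)[A]=A_k$.

Explicitly, $f[A]$ is the submatrix of $F\cdot\Alt=\Alt\cdot F$ whose rows and columns are indexed by strictly increasing sequences. Since $\Alt$ is a symmetric matrix, we get
\begin{equation}\label{transp}
f[A^\top]=f[A]^\top.
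\end{equation}
If $A$ has an eigenbasis $v_1,\dots,v_n$ with eigenvalues $\la$, then the products $\bigwedge_{s\in S}v_s$ form an eigenbasis of $f[A]$, with eigenvalues $f(\la|_S)$.

For $A\in M_n(K)$, we write $\cS(A)$ for the commutative algebra of all $f[A]$, where $f$ is a symmetric polynomial over $K$.

The \emph{Schur polynomial} of $J=\{j_1<\dots<j_k\}$ is
$$s_J=\frac{\det\left(x_t^{j_i-1}\right)_{i,t=1}^k}{\delta(x_1,\dots,x_k)}.$$
It is symmetric and has integer coefficients.

\begin{Lemma}\label{span}
If $A=(a_{ij})$ is generic and $f\in\Z[x_1,\dots,x_k]$ is symmetric, then $f[A]=\sum_Jc_Js_J[A]$ with some $c_J\in\Z[a_{ij}]$. Consequently, for every $A\in M_n(K)$, the $N$ matrices $s_J[A]$ span $\cS(A)$.
\end{Lemma}

\begin{proof}
The alternating polynomial $f\delta$ is an integer combination of determinants $\det\left(x_t^{m_i}\right)_{i,t=1}^k$. Replace each power $x^{m_i}$ by its remainder modulo the (monic) characteristic polynomial $p$ of $A$. Expanding by linearity in the rows, we get
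$$f\delta\equiv\sum_Jc_Js_J\delta\pmod{p(x_1),\dots,p(x_k)}$$
with $c_J\in\Z[a_{ij}]$. Substitute any $k$ distinct eigenvalues $\la|_S$ of $A$ and cancel $\delta(\la|_S)\ne0$. This gives $f(\la|_S)=\sum_Jc_Js_J(\la|_S)$, so the two sides of the asserted identity agree on an eigenbasis.

The second claim follows by specialization, since the symmetric polynomials over $K$ are spanned by those with integer coefficients.
\end{proof}

\subsection*{The determinantal formula}

\begin{Def}
Let $H(A,B)$ be the $N^2$-square matrix having the block $s_J[A]s_L[B]$ in position $(L,J)$.
\end{Def}

\begin{Pro}\label{det}
We have $T_k(A,B)=\det H(A,B)$. In particular, $T_k$ is a polynomial with integer coefficients.
\end{Pro}

\begin{proof}
Let $A$ and $B$ be generic. Lemma~\ref{span} provides an $N$-square matrix $C(A)=(c_{iJ})$ such that
\begin{equation}\label{change}
A_k^{i-1}=\sum_Jc_{iJ}s_J[A]\qquad(i=1,\dots,N).
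\end{equation}
Then
$$M(A_k,B_k)=(C(B)\otimes I_N)\,H(A,B)\,\left(C(A)^\top\otimes I_N\right),$$
so it suffices to show that $(\det C(A))^N=G_k(A)$.

Let $\la$ be the sequence of eigenvalues of $A$. Comparing eigenvalues in \eqref{change} and taking determinants, we find
$$\det\left(\la_S^{i-1}\right)_{i,S}=\det C(A)\cdot\det\left(s_J(\la|_S)\right)_{J,S}.$$
The left side is a Vandermonde determinant, equal to
\begin{equation}\label{left}
\prod_{S<S'}(\la_{S'}-\la_S)=\prod_{r=1}^k\delta_r(\la)^{\binom{n-2r}{k-r}}.
\end{equation}
Here we have grouped the factors according to $P=S\setminus S'$ and $Q=S'\setminus S$; the exponent counts the choices of $S\cap S'$.

On the right side, $s_J(\la|_S)\delta(\la|_S)$ is the $(J,S)$ minor of the $n$-square matrix $W=\left(\la_s^{j-1}\right)_{j,s}$. These minors are the entries of $\bigwedge^kW$. Its determinant is $(\det W)^{\binom{n-1}{k-1}}$, as one sees by triangularizing $W$ (this is the Sylvester--Franke identity). Since $\det W=\delta(\la)$ and $\prod_S\delta(\la|_S)=\delta(\la)^{\binom{n-2}{k-2}}$, we obtain
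\begin{equation}\label{right}
\det\left(s_J(\la|_S)\right)_{J,S}=\delta(\la)^{\binom{n-1}{k-1}-\binom{n-2}{k-2}}=\delta(\la)^{\binom{n-2}{k-1}}.
\end{equation}
This is the factor $r=1$ of \eqref{left}. Hence $\det C(A)$ is the product of the factors with $r\ge2$, and its $N$-th power is $G_k(A)$.
\end{proof}

\section{Invariant subspaces}

\subsection*{Common eigenvectors}

For a $k$-dimensional subspace $V\le K^n$ with basis $v_1,\dots,v_k$, put $\hat V=v_1\wedge\dots\wedge v_k\in K^N$. This nonzero vector is determined by $V$ up to a scalar. In the same way, a space $U$ of covectors with basis $u_1,\dots,u_k$ gives a covector $\hat U$ of length $N$. The Cauchy--Binet formula reads $\hat U\hat V=\det(u_iv_j)$, whence
\begin{equation}\label{CB}
\hat U\hat V=0\quad\Longleftrightarrow\quad\text{the pairing $U\times V\to K$ is degenerate.}
\end{equation}

If $V$ is $B$-invariant, then all $B_{(i)}$ preserve $V^{\otimes k}$, so $\hat V$ is a common eigenvector of $\cS(B)$. Likewise, by \eqref{transp}, if $U$ is an invariant cosubspace of $A$, then $\hat U$ is a common left eigenvector of $\cS(A)$. The next lemma serves as a converse.

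\begin{Lemma}\label{eigen}
Let $0<k<n$ and $B\in M_n(K)$. If $\cS(B)$ acts by scalars on a nonzero subspace $E\le\bigwedge^kK^n$, then $E\subseteq\bigwedge^k\ker q(B)$ for some monic polynomial $q$ of degree $k$.
\end{Lemma}

\begin{proof}
Write $\prod_{i=1}^k(t-x_i)=\sum_{j=0}^kt^jf_j$. Each $f_j$ is symmetric, so $f_j[B]$ acts on $E$ as a scalar $q_j$, and $q_k=1$. Put $q(t)=\sum_jq_jt^j$. For each $i$ we have $\sum_jx_i^jf_j=0$, and therefore
$$q\left(B_{(i)}\right)w=\sum_jB_{(i)}^jf_j[B]w=0\qquad(w\in E)$$
in $(K^n)^{\otimes k}$. Thus $w$ is killed by $q(B)$ acting on any one tensor factor, which means that $w\in V^{\otimes k}$ for $V=\ker q(B)$. Extending a basis of $V$ to a basis of $K^n$, we see that $V^{\otimes k}\cap\bigwedge^kK^n=\bigwedge^kV$.
\end{proof}

\subsection*{The vanishing theorem}

\begin{Th}[Bencze--Frenkel]\label{main}
Let $K$ be algebraically closed, $0\le k\le n$, and $A,B\in M_n(K)$. These four conditions are equivalent.
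\begin{enumerate}
\item The pairing $U\times V\to K$, $(u,v)\mapsto uv$, is degenerate for some $k$-dimensional invariant cosubspace $U$ of $A$ and some $k$-dimensional invariant subspace $V$ of $B$.
\item Some $A$-invariant subspace of dimension $n-k$ and some $B$-invariant subspace of dimension $k$ share a nonzero vector.
\item Some nonzero $v\in K^n$ satisfies $\dim K[A]v\le n-k$ and $\dim K[B]v\le k$.
\item $T_k(A,B)=0$.
\end{enumerate}
\end{Th}

\begin{proof}
For $k=0$ or $k=n$, all four conditions fail. Let $0<k<n$.

(1)$\Longleftrightarrow$(2)$\Longleftrightarrow$(3): We argue as in \cite{BF}. A cosubspace $U$ is $A$-invariant exactly when its annihilator $U^\bot\le K^n$ is, and the pairing is degenerate exactly when $U^\bot\cap V\ne0$. This gives the first equivalence. A vector as in (2) satisfies (3). Conversely, by triangularizing on the quotient, we can enlarge an invariant subspace to one of any larger dimension up to $n$. Applied to $K[A]v$ and $K[B]v$, this shows that (3) implies (2).

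By Proposition~\ref{det}, condition (4) says that $Z=\ker H(A,B)$ is nonzero. By Lemma~\ref{span}, $Z$ consists of the tuples $(w_J)_J$ of vectors in $K^N$ such that
\begin{equation}\label{ker}
\sum_Js_J[A]Yw_J=0\qquad\text{for all }Y\in\cS(B).
\end{equation}

(1)$\implies$(4): Each $\hat Us_J[A]\hat V$ is a multiple of $\hat U\hat V=0$. So the $N$ vectors $s_J[A]\hat V$ lie in a hyperplane of $K^N$, and
\begin{equation}\label{dep}
\sum_Jc_Js_J[A]\hat V=0
\end{equation}
for some scalars $c_J$, not all zero. As $\hat V$ is a common eigenvector of $\cS(B)$, the nonzero tuple $(c_J\hat V)_J$ satisfies \eqref{ker}.

(4)$\implies$(1): Suppose first that $\dim\ker q(B)>k$ for some monic $q$ of degree $k$. Take any $(n-k)$-dimensional invariant subspace of $A$. It contains a vector $v\ne0$ with $q(B)v=0$, so (3) holds, and hence so does (1). If $\dim\ker q(A^\top)>k$ for such a $q$, the same argument gives (1) for the pair $(B^\top,A^\top)$, and transposing gives (1) for $(A,B)$.

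We may therefore assume that all these kernels have dimension at most $k$. By Lemma~\ref{eigen}, every nonzero subspace on which $\cS(B)$ acts by scalars is then a line $K\hat V$, where $V=\ker q(B)$ is $B$-invariant of dimension exactly $k$. Similarly, by \eqref{transp}, every common left eigenvector of $\cS(A)$ is a multiple of $\hat U$ for a $k$-dimensional invariant cosubspace $U$ of $A$.

Since $\cS(B)$ is an algebra, \eqref{ker} shows that it acts on $Z$ componentwise. It is commutative, so it has a common eigenvector $(w_J)_J\in Z$. It acts by scalars on the span of the $w_J$, so $w_J=c_J\hat V$ with a single $V$ as above and scalars $c_J$, not all zero. Taking $Y=I_N$ in \eqref{ker} gives \eqref{dep}.

By Lemma~\ref{span}, the space $\cS(A)\hat V$ is thus spanned by $N$ linearly dependent vectors. The covectors annihilating it form a nonzero space, stable under right multiplication by $\cS(A)$. This space contains a common left eigenvector of $\cS(A)$, and hence some $\hat U$ as above. Now $\hat U\hat V=0$, and (1) follows from \eqref{CB}.
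\end{proof}

\section{An open problem}

The matrix $H(A,B)$ carries more information than its determinant. Let $0<k<n$, and suppose that neither $A$ nor $B$ has a multiple eigenvalue. By \eqref{right}, each of $\cS(A)$ and $\cS(B)$ is then the full diagonal algebra in its eigenbasis. So $\ker H(A,B)$ splits into summands indexed by the $k$-dimensional invariant subspaces $V$ of $B$. The summand of $V$ is given by the solutions of \eqref{dep}, and its dimension $N-\dim\cS(A)\hat V$ is the number of $k$-dimensional invariant cosubspaces $U$ of $A$ with $\hat U\hat V=0$. Thus the corank of $H(A,B)$ counts the pairs $(U,V)$ in Theorem~\ref{main}(1). What is the geometric meaning of the corank for arbitrary $A$ and $B$, when such pairs may form continuous families?

\end{document}
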